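\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lg}{\mathscr{A}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\mumax}{\mu_{\max}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Safety Staffing Criterion\\
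for Large-Scale Parallel Server Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hmedi, Arapostathis and Pang proved that a Markovian multiclass multi-pool
network, with a tree topology and no abandonment, can be stabilized in the
Halfin--Whitt regime exactly when its system-wide safety staffing (SWSS)
parameter is positive. We give a short proof of their theorem in full. It covers
both the queueing processes and their diffusion limit, and it includes
exponential ergodicity, exponential tails uniformly in the size of the network,
and the critical case.

Up to a positive factor, the SWSS is the excess of capacity over demand measured
in units of workload. When it is not positive, the workload dominates a
martingale, and instability follows. When it is positive, there are coordinates
in which every large coordinate that is comparable to the largest one drifts
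toward zero. A sum of hyperbolic cosines is then a Lyapunov function, for the
queueing processes as well as for the diffusion. The argument needs no
elimination algorithm, no matrix representation of the drift, and no existence
theorem for common quadratic Lyapunov functions.
\end{abstract}

\section{Introduction}\label{S1}

A parallel server network consists of several classes of jobs and several pools
of servers, each pool being able to serve some of the classes. In the regime of
\citet{HW81}, arrival rates and pool sizes are of order $n$, and capacity matches
demand up to terms of order $\sqrt n$. If jobs do not abandon, these terms decide
whether the network is stable.

For the `V' network with $\sqrt n$ safety staffing, \citet{GS12} and
\citet{AHP21} proved that the diffusion-scaled stationary distributions are tight
over all work-conserving policies. \citet{S15} obtained tightness for the `N'
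network under a priority rule, and \citet{HAP22} treated networks with a single
non-leaf pool or with class-dependent service rates. On a general tree the choice
of policy matters, since a natural load balancing rule can fail to give tightness
\citep{SY13}. The question of when \emph{some} policy succeeds was settled by
\citet{HAP23}: the answer is given by the sign of the \emph{system-wide safety
staffing} (SWSS) parameter $\vartheta_p$.

Their proof, the only one we know of, has several stages. The parameter is
computed by Gaussian elimination on the tree. It is then expressed through two
drift matrices produced by the leaf elimination algorithm of \citet{AP16}, and
sign properties of these matrices lead to a test function for transience. The
diffusion is stabilized with a common quadratic Lyapunov function, whose
existence comes from a spectral criterion
\citep[Proposition~3]{DG13}, followed by separate estimates inside and outside a
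cone. The queueing processes require a second Lyapunov function and a second
calculation.

The proof given here rests on two elementary lemmas. Lemma~\ref{L1} provides
positive weights $w_i$ and $c_j$ such that a busy server in pool $j$ removes the
workload $\sum_i w_ix_i$ at rate $c_j$, whichever class it is serving. This gives
the formula for $\vartheta_p$ and all the instability assertions. Lemma~\ref{L2}
is a drift criterion for a sum of hyperbolic cosines, which asks only that the
nearly maximal coordinates drift toward zero. It gives both stability assertions.
For the diffusion, the key step is to replace one coordinate by the workload and
to rescale the coordinates geometrically. Apart from textbook stochastic
calculus, the only external result we use is the Foster--Lyapunov criterion of
\citet{MT93}, on which the original proof also relies.

Several ingredients come from earlier work. The weights are the dual variables of
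the static planning problem \citep{HL99}; see \citet[Section~2.1]{SY12} for
many-server networks. The workload also appears in \citet{HAP23}, defined through
the inverse of a drift matrix. We use the same controls as that paper: the
constant control of \citet{AP16}, who found the triangular structure of the
drift, and the balanced saturation policies of \citet{AP19}, with the allocation
of servers chosen in \citet{HAP23}. What we need about them is proved below.
Exponential test functions in drift analysis are classical \citep{H82}, and sums
of hyperbolic cosines are a standard potential in balanced allocations
\citep{PTW10}. Treating the limit and the prelimit together is in the spirit of
\citet{AHP21} and \citet{HAP22}. Our contribution is the reduction of the whole
theorem to the two lemmas.

\medskip\noindent\emph{Organization of the paper.}
Section~\ref{S2} contains the model and the theorem. The SWSS is computed in
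Section~\ref{S3} and related to the workload in Section~\ref{S4}.
Sections~\ref{S5} and~\ref{S6} prove the negative and the positive half of the
theorem, respectively.

\subsection{Notation}

We write $e$ for a vector of ones, $e_i$ for a coordinate vector, and
$\varDelta_m$ for the set of probability vectors in $\RR^m$. The Euclidean norm
and inner product are $|\cdot|$ and $\ip{\cdot}{\cdot}$, while
$\|y\|:=\max_i|y_i|$. For real $a$, let $a^\pm:=\max\{\pm a,0\}$. For a signed
measure $\nu$ and a function $V\ge1$, let
$\|\nu\|_V:=\sup_{|g|\le V}|\int g\,\D\nu|$. A Markov process with transition
function $P_t$ is \emph{exponentially ergodic} if it has a unique invariant
probability measure $\pi$ and, for some finite function $V\ge1$ and constants
$C,r>0$,
\begin{equation}\label{E-erg}
\|P_t(x,\cdot)-\pi\|_V\le C\,V(x)\,\E^{-rt}\qquad\text{for all $x$ and all $t\ge0$.}
\end{equation}

\section{Network Model and Statement of the Result}\label{S2}

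The classes $\cI=\{1,\dots,I\}$ and the pools $\cJ=\{1,\dots,J\}$ are the
vertices of a bipartite \emph{tree} $\cG$, with an edge $i\sim j$ when pool $j$
can serve class $i$. We denote by $\RR^\cG$ and $\ZZ_+^\cG$ the arrays indexed by
the edges. Sums of such arrays over $i$ or $j$ run over edges only.

In the $n^{\rm th}$ system, class $i$ has Poisson arrivals of rate
$\lambda_i^n>0$, pool $j$ has $N_j^n\ge1$ servers, and service on the edge
$i\sim j$ is exponential with rate $\mu_{ij}^n>0$. There are positive constants
$\lambda_i$, $\nu_j$, $\mu_{ij}$ for which the following finite limits exist:
\begin{equation}\label{E-HW}
\hat\lambda_i^n:=\frac{\lambda_i^n-n\lambda_i}{\sqrt n}\to\hat\lambda_i,\qquad
\hat\nu_j^n:=\frac{N_j^n-n\nu_j}{\sqrt n}\to\hat\nu_j,\qquad
\hat\mu_{ij}^n:=\sqrt n\,(\mu_{ij}^n-\mu_{ij})\to\hat\mu_{ij}.
\end{equation}
We fix positive constants $\mumin$ and $\mumax$ such that all the $\mu_{ij}^n$
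and $\mu_{ij}$ lie in $[\mumin,\mumax]$. The complete resource pooling condition
supplies $\xi^*\in\RR^\cG$, positive on every edge, such that
$z^*_{ij}:=\xi^*_{ij}\nu_j$ satisfies
\begin{equation}\label{E-CRP}
\sum_j\mu_{ij}z^*_{ij}=\lambda_i\quad(i\in\cI),\qquad
\sum_i z^*_{ij}=\nu_j\quad(j\in\cJ).
\end{equation}

\subsection{The Queueing Processes and the Diffusion Limit}

A \emph{stationary Markov policy} is a map $z\colon\ZZ_+^I\to\ZZ_+^\cG$ with
$\sum_jz_{ij}(x)\le x_i$ and $\sum_iz_{ij}(x)\le N_j^n$. It is
\emph{work-conserving} if, for each edge $i\sim j$, one of these two inequalities
is an equality. Under $z$, the vector $X^n$ of job counts is a Markov chain with
bounded jump rates and generator
\begin{equation}\label{E-gen}
\Lg^n_zf(x)=\sum_i\Bigl[\lambda_i^n\bigl(f(x+e_i)-f(x)\bigr)
+\sum_j\mu_{ij}^nz_{ij}(x)\bigl(f(x-e_i)-f(x)\bigr)\Bigr].
\end{equation}
The diffusion-scaled process is $\breve X^n:=(X^n-\bar x^n)/\sqrt n$, where
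$\bar x_i^n:=\sum_j\xi_{ij}^*N_j^n$.

The limiting diffusion \citep{A05} under a \emph{stationary Markov control},
that is, a Borel map $v\colon\RR^I\to\varDelta_I\times\varDelta_J$, is the
solution of
\begin{equation}\label{E-SDE}
\D X_t=b\bigl(X_t,v(X_t)\bigr)\,\D t+\Sigma\,\D W_t .
\end{equation}
Here $W$ is a standard Brownian motion,
$\Sigma=\diag(\sqrt{2\lambda_1},\dots,\sqrt{2\lambda_I})$, and, for
$u=(u^c,u^s)$,
\begin{equation}\label{E-b}
b_i(x,u):=h_i-\sum_j\mu_{ij}\psi_{ij},\qquad
h_i:=\hat\lambda_i-\sum_j\bigl(\mu_{ij}\xi^*_{ij}\hat\nu_j+\hat\mu_{ij}z^*_{ij}\bigr),
\end{equation}
where $\psi\in\RR^\cG$ solves the balance equations
\begin{equation}\label{E-bal}
\sum_j\psi_{ij}=x_i-\ip ex^+u_i^c\quad(i\in\cI),\qquad
\sum_i\psi_{ij}=-\ip ex^-u_j^s\quad(j\in\cJ).
\end{equation}
By Lemma~\ref{L1} below, applied with all rates equal to one, $\psi$ exists, is
unique, and depends linearly on the right-hand sides of \eqref{E-bal}.

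\subsection{The SWSS Parameter and the Main Theorem}

\begin{definition}[\citealp{HAP23}]
Fix $p\in\varDelta_I$ with positive entries, and set
$\theta_j:=\hat\nu_j+\sum_i\hat\mu_{ij}z^*_{ij}/\mu_{ij}$. The SWSS parameter
$\vartheta_p$ is the largest $\vartheta\in\RR$ for which some $\kappa\in\RR^\cG$
satisfies
\begin{equation}\label{E-LP}
\sum_j\mu_{ij}\kappa_{ij}\ge\hat\lambda_i+\vartheta p_i\quad(i\in\cI),\qquad
\sum_i\kappa_{ij}=\theta_j\quad(j\in\cJ).
\end{equation}
Replacing $\mu,\hat\lambda,\hat\mu,\hat\nu$ by
$\mu^n,\hat\lambda^n,\hat\mu^n,\hat\nu^n$ defines $\theta^n$ and $\vartheta_p^n$.
\end{definition}

The following is Theorem~1 of \citet{HAP23}.

\begin{theorem}\label{T1}
\leavevmode
\begin{itemize}
\item[\textup{(a)}]
Let $\vartheta_p>0$. There is a stationary Markov control under which $X$ is
exponentially ergodic, with $\int\E^{\eta|x|}\pi(\D x)<\infty$ for some $\eta>0$.
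For all $n$ beyond some $n_0$, there is a nonempty family $\sZ^n$ of
work-conserving stationary Markov policies under which $\breve X^n$ is
exponentially ergodic. Its stationary distributions $\pi_z^n$ satisfy, for some
$\eta>0$,
\begin{equation}\label{E-tail}
\sup_{n\ge n_0}\,\sup_{z\in\sZ^n}\int\E^{\eta|x|}\,\pi_z^n(\D x)<\infty,
\end{equation}
and in particular they are tight.
\item[\textup{(b)}]
Under any stationary Markov control, $X$ is transient if $\vartheta_p<0$. If
$\vartheta_p=0$, it is not positive recurrent and has no invariant probability
measure. For every $n$, the same holds for $X^n$ under any stationary Markov
policy, with $\vartheta_p^n$ in place of $\vartheta_p$.
\end{itemize}
\end{theorem}

Part (b) is proved in Section~\ref{S5}. Part (a) consists of
Theorems~\ref{T2} and~\ref{T3}.

\section{Computing the SWSS by Duality}\label{S3}

\begin{lemma}\label{L1}
There are vectors $w\in\RR^I$ and $c\in\RR^J$, with positive entries, such that
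$w_i\mu_{ij}=c_j$ for all $i\sim j$. Consequently,
\begin{equation}\label{E-id}
\sum_iw_i\sum_j\mu_{ij}\kappa_{ij}=\sum_jc_j\sum_i\kappa_{ij}
\qquad\forall\,\kappa\in\RR^\cG .
\end{equation}
If $\ip wf=\ip cg$, then the system $\sum_j\mu_{ij}\kappa_{ij}=f_i$
$(i\in\cI)$, $\sum_i\kappa_{ij}=g_j$ $(j\in\cJ)$ has exactly one solution.
\end{lemma}

\begin{proof}
Assign a value to one vertex and propagate the equations $w_i\mu_{ij}=c_j$ along
the edges. Since $\cG$ is a tree, every vertex is reached exactly once. Thus the
solutions form a line, spanned by a positive vector $(w,c)$. A vector $(w',-c')$
is orthogonal to the range of the linear map $\kappa\mapsto(f,g)$ if and only if
$w_i'\mu_{ij}=c_j'$ on every edge. The range is therefore the hyperplane
$\ip wf=\ip cg$. Its dimension $I+J-1$ is the number of edges, so the map is
one-to-one.
\end{proof}

Let $(w^n,c^n)$ be the weights that correspond to the rates $\mu^n_{ij}$, and
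define
\[
\varrho:=-\ip wh,\qquad \varrho^n:=\ip{c^n}{N^n}-\ip{w^n}{\lambda^n}.
\]

\begin{proposition}\label{P1}
We have $\vartheta_p\ip wp=\varrho$ and
$\sqrt n\,\vartheta_p^n\ip{w^n}p=\varrho^n$. For $\vartheta=\vartheta_p$, some
$\kappa$ satisfies all the constraints in \eqref{E-LP} with equality.
\end{proposition}

\begin{proof}
By \eqref{E-id}, the constraints imply
$\ip w{\hat\lambda}+\vartheta\ip wp\le\ip c\theta$. When this is an equality,
Lemma~\ref{L1} gives a $\kappa$ that meets every constraint with equality. Hence
\begin{equation}\label{E-SWSS}
\vartheta_p\ip wp=\ip c\theta-\ip w{\hat\lambda},\qquad\text{and likewise}\qquad
\vartheta^n_p\ip{w^n}p=\ip{c^n}{\theta^n}-\ip{w^n}{\hat\lambda^n}.
\end{equation}
Applying \eqref{E-id} to the array
$\xi^*_{ij}\hat\nu_j+\hat\mu_{ij}z^*_{ij}/\mu_{ij}$ gives
$\ip wh=\ip w{\hat\lambda}-\ip c\theta$, which is the first identity. For the
second, \eqref{E-HW} and \eqref{E-CRP} give
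$\sqrt n\,\theta_j^n=N_j^n-n\sum_i\mu_{ij}z^*_{ij}/\mu^n_{ij}$, and hence
$\sqrt n\,\ip{c^n}{\theta^n}=\ip{c^n}{N^n}-n\ip{w^n}\lambda$. Now subtract
$\sqrt n\,\ip{w^n}{\hat\lambda^n}=\ip{w^n}{\lambda^n}-n\ip{w^n}\lambda$.
\end{proof}

\begin{remark}
The gains $\mathfrak d(i,\ell)$ and $\mathfrak d(i,j)$ of \citet{HAP23} are
products along paths, which telescope to $w_\ell/w_i$ and $c_j/w_i$. So
\eqref{E-SWSS} is also the closed formula in Theorem~2 of that paper.
\end{remark}

\section{Relating the SWSS to the Drift of the Workload}\label{S4}

We call $\ip wx$ the \emph{workload} of the diffusion, and $\ip{w^n}x$ that of
the $n^{\rm th}$ system. By \eqref{E-id}, together with
\eqref{E-b}--\eqref{E-bal} and \eqref{E-gen} respectively, their drifts are
\begin{align}
\ip w{b(x,u)}&=-\varrho+\ip ex^-\ip c{u^s},\label{E-wd}\\
\Lg_z^n\ip{w^n}x&=-\varrho^n+\sum_jc_j^n\Bigl(N_j^n-\sum_iz_{ij}(x)\Bigr).\label{E-wn}
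\end{align}
In each line the last term is a weighted count of idle servers, and is
nonnegative. Therefore, under any control or policy, and for the initial state
$x$,
\begin{equation}\label{E-low}
\ip w{X_t}\ge\ip wx-\varrho\,t+M_t,\qquad
\ip{w^n}{X^n_t}\ge\ip{w^n}x-\varrho^nt+M^n_t .
\end{equation}
Here $M_t=\ip w{\Sigma W_t}$, and $M^n$ is the Dynkin martingale of
$\ip{w^n}{X^n}$. Both are square-integrable martingales that start at zero and
have predictable quadratic variation at most a constant times $t$. For $M^n$ this
holds because the jumps and the jump rates are bounded.

\section{Transience}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}\,\textup{(b)}]
By Proposition~\ref{P1}, $\vartheta_p$ has the sign of $\varrho$, and
$\vartheta_p^n$ that of $\varrho^n$. Until the last paragraph the argument is the
same for both processes, and we omit the superscript $n$.

The bound on the quadratic variation gives $M_t/t\to0$ a.s. If $\varrho<0$, then
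\eqref{E-low} shows that $|X_t|\to\infty$ a.s., so the process is transient.

Let $\varrho=0$, and let $\tau$ be the hitting time of a closed set on which the
workload is smaller than its initial value. By \eqref{E-low}, $M_\tau<0$ on
$\{\tau<\infty\}$. If $\Exp\tau$ were finite, the stopped martingale would be
bounded in $L^2$, and we would have $\Exp M_\tau=0$. Hence $\Exp\tau=\infty$,
which rules out positive recurrence.

It remains to exclude an invariant probability measure $\pi$. The chain can jump
from any state $x$ to $x+e_1$, and we have just seen that the time to come back
to $x$ has infinite mean. So no state is positive recurrent, and $\pi$ cannot
exist. For the diffusion, $M$ is a nondegenerate Brownian motion, so
\eqref{E-low} gives
$\liminf_{t\to\infty}\Prob_x(\ip w{X_t}>a)\ge\frac12$ for all $x$ and $a$. By
invariance and Fatou's lemma, $\pi\{x\colon\ip wx>a\}\ge\frac12$ for every $a$,
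which is impossible.
\end{proof}

\section{Stability}\label{S6}

We use the Foster--Lyapunov criterion in the following form.

\begin{proposition}[{\citealp[Theorems~4.3 and~6.1]{MT93}}]\label{P2}
Consider a nonexplosive Feller diffusion on $\RR^I$ whose time-one skeleton is
Lebesgue-irreducible, or a nonexplosive irreducible chain on $\ZZ_+^I$. Let $\Lg$
be its generator. Suppose that $V\ge1$ is smooth, tends to infinity at infinity,
and satisfies $\Lg V\le C_0-C_1V$ for positive constants $C_0$ and $C_1$. Then
the process has a unique invariant probability measure $\pi$, \eqref{E-erg}
holds, and $\int V\,\D\pi\le C_0/C_1$.
\end{proposition}

The cited theorems require compact sets to be petite for a skeleton chain. This
follows from the Feller property and irreducibility
\citep[Proposition~6.2.8]{MT09}.

The next lemma produces the function $V$ in both of our applications.

\begin{lemma}\label{L2}
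Let $\Lg$ be the generator of a diffusion or a chain, let $y_1,\dots,y_I$ be
affine functions of the state, and put $\beta_i:=\Lg y_i$. Suppose that there are
positive constants $K$, $R$, $\delta$ such that, at every state and for every $i$,
\begin{itemize}
\item[\textup{(H1)}] $\Lg\E^{ty_i}\le(t\beta_i+Kt^2)\,\E^{ty_i}$ for $|t|\le1$;
\item[\textup{(H2)}] $|\beta_i|\le K(1+\|y\|)$;
\item[\textup{(H3)}] $\sgn(y_i)\,\beta_i\le-\delta$ whenever $|y_i|\ge R+\frac12\|y\|$.
\end{itemize}
Let $\epsilon:=\min\{1,\delta/(2K)\}$ and $V:=2\sum_i\cosh(\epsilon y_i)$. Then
$V\ge\E^{\epsilon\|y\|}$ and
\[
\Lg V\le C_0-\tfrac14\epsilon\delta\,V,
\]
where $C_0$ depends only on $I$, $K$, $R$ and $\delta$.
\end{lemma}

\begin{proof}
The function $V$ is the sum of the $2I$ terms $f=\E^{\sigma\epsilon y_i}$, with
$\sigma=\pm1$, and one of these equals $\E^{\epsilon\|y\|}$. By (H1) and the
choice of $\epsilon$, each term satisfies
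\[
\Lg f+\tfrac12\epsilon\delta f\le\epsilon\,(\sigma\beta_i+\delta)f .
\]
If $\sigma y_i\ge R+\frac12\|y\|$, the right-hand side is nonpositive by (H3).
Otherwise $f\le\E^{R+\epsilon\|y\|/2}$, and we bound $\beta_i$ by (H2). Adding up
the terms, we obtain
\[
\Lg V+\tfrac12\epsilon\delta V
\le2I(K+\delta)(1+\|y\|)\,\E^{R+\epsilon\|y\|/2}
\le C_0+\tfrac14\epsilon\delta\,\E^{\epsilon\|y\|}
\le C_0+\tfrac14\epsilon\delta V .\qedhere
\]
\end{proof}

\subsection{Stabilizing the Diffusion Limit}

Choose any edge $\hat\imath\sim\hat\jmath$. The constant control
$\bar v:=(e_{\hat\imath},e_{\hat\jmath})$ places the whole queue in class
$\hat\imath$ and all the idle servers in pool $\hat\jmath$.

\begin{theorem}\label{T2}
If $\vartheta_p>0$, then $X$ is exponentially ergodic under $\bar v$, and its
invariant probability measure satisfies $\int\E^{\eta|x|}\pi(\D x)<\infty$ for
some $\eta>0$.
\end{theorem}

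\begin{proof}
Root the tree at $\hat\jmath$. Number the classes in order of nonincreasing
distance from the root, with $\hat\imath=I$. Scale the weights so that $w_I=1$;
then $c_{\hat\jmath}\ge\mumin$, and $\varrho>0$ by Proposition~\ref{P1}. Write
$b=b(x,\bar v)$ and
\[
S_i:=\sum_{k<i}|x_k|,\qquad \zeta:=\bigl(x_1,\dots,x_{I-1},\ip wx\bigr).
\]

\emph{Step 1: the drift of $\zeta$.}
Let $i<I$, let $j_i$ be the parent of $i$, and let $j$ be a child of $i$. The
branch formed by $j$ and its descendants contains neither $\hat\jmath$ nor
$\hat\imath$, and $i\sim j$ is the only edge that leaves it. Add the equations
\eqref{E-bal} for the classes of the branch, and subtract those for its pools.
The internal edges cancel, and we find that $-\psi_{ij}$ is the sum of the $x_k$
over the classes $k$ of the branch. These classes satisfy $k<i$, and the branches
of different children are disjoint. Hence
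$\sum_{j\ne j_i}|\psi_{ij}|\le S_i$. Since $\sum_j\psi_{ij}=x_i$, we obtain
\begin{equation}\label{E-tri}
|b_i+\mu_{ij_i}x_i|
=\Bigl|h_i+\sum_{j\ne j_i}(\mu_{ij_i}-\mu_{ij})\psi_{ij}\Bigr|
\le|h|+\mumax S_i\qquad(i<I).
\end{equation}
For the last coordinate, \eqref{E-wd} and $w_I=1$ give
\begin{equation}\label{E-last}
\ip wb=-\varrho+c_{\hat\jmath}\ip ex^-,\qquad
|\ip ex-\zeta_I|\le\|w\|\,S_I .
\end{equation}

\emph{Step 2: rescaling.}
Define
\[
y_i:=\gamma^i\zeta_i,\qquad
\gamma:=\frac18\min\Bigl\{\frac{\mumin}{\mumax},\frac1{\|w\|}\Bigr\},\qquad
R:=\frac{2(|h|+2\varrho)}{\mumin}.
\]
Suppose that $|y_i|\ge R+\frac12\|y\|$. Then $|\zeta_i|\ge R$, and
$|x_k|\le2\gamma^{i-k}|\zeta_i|$ for $k<i$, so that $S_i\le4\gamma|\zeta_i|$. If
$i<I$, then \eqref{E-tri} yields
\[
\sgn(x_i)\,b_i\le|h|-\tfrac12\mumin|x_i|\le-\varrho .
\]
If $i=I$, then $|\ip ex-\zeta_I|\le\frac12|\zeta_I|$ by \eqref{E-last}. When
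$\zeta_I>0$, this gives $\ip ex^-=0$ and $\ip wb=-\varrho$. When $\zeta_I<0$, it
gives $\ip ex^-\ge R/2$ and $\ip wb\ge\varrho$. Thus (H3) holds with
$\delta=\gamma^I\varrho$.

\emph{Step 3: conclusion.}
Condition (H1) holds for large $K$, because the generator maps $\E^{ty_i}$ to
$\bigl(t\beta_i+\frac12t^2|\Sigma\nabla y_i|^2\bigr)\E^{ty_i}$ and $\nabla y_i$
is constant. Condition (H2) holds because $b$ is Lipschitz and $x\mapsto y$ is a
linear bijection. The Lipschitz drift also makes $X$ nonexplosive and Feller, and
the law of $X_1$ is equivalent to Lebesgue measure by Girsanov's theorem. So
Lemma~\ref{L2} and Proposition~\ref{P2} apply. Finally,
$V\ge\E^{\epsilon\|y\|}\ge\E^{\eta|x|}$ for some $\eta>0$.
\end{proof}

\subsection{Stabilizing the Queueing Processes}

Assume that $\vartheta_p>0$. We first reserve servers for each class. Take
$\kappa$ from Proposition~\ref{P1}, and consider the numbers
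\[
nz^*_{ij}+\sqrt n\,\bigl(\kappa_{ij}-\hat\mu_{ij}z^*_{ij}/\mu_{ij}\bigr).
\]
Their sum over $i$ is $n\nu_j+\sqrt n\,\hat\nu_j=N_j^n+o(\sqrt n)$. Round them
down, and correct one of them in each pool by $o(\sqrt n)$. This gives integers
$\tN_{ij}^n$, positive for large $n$, with $\sum_i\tN^n_{ij}=N_j^n$. By
\eqref{E-HW} we have
$\mu^n_{ij}\tN^n_{ij}=n\mu_{ij}z^*_{ij}+\sqrt n\,\mu_{ij}\kappa_{ij}+o(\sqrt n)$.
Using \eqref{E-CRP} and the equalities in \eqref{E-LP}, we get
\begin{equation}\label{E-a}
a_i^n:=\frac1{\sqrt n}\Bigl(\sum_j\mu_{ij}^n\tN_{ij}^n-\lambda_i^n\Bigr)
\longrightarrow\vartheta_p\,p_i>0 .
\end{equation}
Put $\tN_i^n:=\sum_j\tN^n_{ij}$, and note that $\tN_i^n-\bar x_i^n=O(\sqrt n)$.

\begin{definition}[\citealp{AP19,HAP23}]
The family $\sZ^n$ of \emph{balanced saturation policies} consists of the
work-conserving stationary Markov policies $z$ with the following two properties.
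If $x_i\le\tN_i^n$, then $\sum_jz_{ij}(x)=x_i$ and $z_{ij}(x)\le\tN^n_{ij}$ for
all $j\sim i$. If $x_i>\tN_i^n$, then $z_{ij}(x)\ge\tN^n_{ij}$ for all $j\sim i$.
\end{definition}

Such policies exist. Place $\min\{x_i,\tN_i^n\}$ jobs of each class $i$ on its
reserved servers, and then match waiting jobs with compatible idle servers for as
long as this is possible.

\begin{theorem}\label{T3}
If $\vartheta_p>0$, there is an $n_0$ such that $\breve X^n$ is exponentially
ergodic for all $n\ge n_0$ and $z\in\sZ^n$, and \eqref{E-tail} holds for some
$\eta>0$.
\end{theorem}

\begin{proof}
Let $\delta:=\frac12\vartheta_p\min_ip_i$. By \eqref{E-a}, we can choose $n_0$ so
that, for $n\ge n_0$, the $\tN^n_{ij}$ are positive and
$\delta\le a_i^n\le2\vartheta_p$. Fix $n\ge n_0$ and $z\in\sZ^n$, and set
\[
y_i:=\frac{x_i-\tN_i^n}{\sqrt n},\qquad
d_{ij}:=\frac{z_{ij}(x)-\tN^n_{ij}}{\sqrt n},\qquad\text{so that}\qquad
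\beta_i=-a_i^n-\sum_j\mu^n_{ij}d_{ij}.
\]
If $y_i>0$, the $d_{ij}$ are nonnegative and their sum over $j$ is at most $y_i$.
If $y_i\le0$, they are nonpositive and their sum equals $y_i$. Hence
\[
|\beta_i|\le2\vartheta_p+\mumax|y_i|,\qquad
\beta_i\le-\delta\ \text{ if }y_i>0,\qquad
\beta_i\ge\mumin|y_i|-2\vartheta_p\ \text{ if }y_i\le0 .
\]
This gives (H2), and also (H3) with $R=3\vartheta_p/\mumin$. For (H1), let
$m_i:=\sum_j\mu^n_{ij}z_{ij}(x)$. Since $\E^s-1\le s+s^2$ for $|s|\le1$,
\[
\E^{-ty_i}\Lg_z^n\E^{ty_i}
=\lambda_i^n\bigl(\E^{t/\sqrt n}-1\bigr)+m_i\bigl(\E^{-t/\sqrt n}-1\bigr)
\le t\beta_i+\frac{\lambda_i^n+m_i}{n}\,t^2\qquad(|t|\le1),
\]
and $\lambda_i^n+m_i\le\lambda_i^n+\mumax\sum_jN_j^n=O(n)$. Thus Lemma~\ref{L2}
applies with constants that depend on neither $n$ nor $z$.

The chain is irreducible. Indeed, by work conservation some server is busy in
every state $x\ne0$, so $0$ can be reached from every state, and arrivals lead
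from $0$ to every state. Proposition~\ref{P2} now gives exponential ergodicity,
and shows that the stationary mean of $\E^{\epsilon\|y\|}$ is at most
$4C_0/(\epsilon\delta)$. The difference
$\breve X^n-y(X^n)=(\tN^n_i-\bar x^n_i)_{i\in\cI}/\sqrt n$ is bounded in $n$.
Therefore \eqref{E-tail} holds with $\eta=\epsilon/\sqrt I$.
\end{proof}

This completes the proof of Theorem~\ref{T1}.

\section{Concluding Remarks}

The argument covers all the stabilizing controls exhibited by \citet{HAP23},
namely every balanced saturation policy and the constant control on every edge.
It also shows why the stability of the diffusion needs no spectral analysis.
Under $\bar v$, the coordinates $x_1,\dots,x_{I-1}$ form an autonomous triangular
system, and the switching across the hyperplane $\ip ex=0$ affects only the
scalar workload, through the single term $c_{\hat\jmath}\ip ex^-$. The matrix
$\Sigma$ was used only as a constant nonsingular matrix, so the assertions about
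the diffusion also hold for the limit that arises with renewal arrivals.

\end{document}
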